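\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\cu}[1]{\{#1\}}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[Elliptic enumeration of rhombus tilings]{Elliptic enumeration of rhombus tilings of a hexagon which contain fixed rhombi in the centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer found single sums for the number of rhombus tilings of a hexagon with side lengths $a,b,c,a,b,c$ which contain the central or the almost central rhombus. We extend both formulas to tilings weighted by Jacobi's three even theta functions, and obtain $q$-analogues as special cases. For the same weights, we show that the probability of any fixed set of rhombi is a determinant of single sums.
\end{abstract}

\maketitle

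\noindent{\small {\it Mathematics Subject Classification}: 05A15; 05A30, 05B45, 33E05, 52C20}

\section{Introduction}

Let $a,b,c$ be positive integers. In the triangular lattice, draw the hexagon whose sides, read clockwise from the upper left one, have lengths $a,b,c,a,b,c$, the sides of length $c$ being vertical. A rhombus is a union of two adjacent unit triangles, and it is \emph{horizontal} if its short diagonal is vertical. By MacMahon's theorem, the hexagon has
\[
\prod_{i=1}^a\prod_{j=1}^b\prod_{k=1}^c\frac{i+j+k-1}{i+j+k-2}
\]
rhombus tilings. After a rotation we may suppose that $a\equiv b\pmod 2$. If $c$ has the other parity, the centre of the hexagon is the centre of a horizontal rhombus, the \emph{central} rhombus. Otherwise it is the lowest vertex of a horizontal rhombus, the \emph{almost central} rhombus.

Fischer \cite[Theorems 1, 2]{Fi} expressed the number of tilings containing this rhombus as MacMahon's product times a single sum. The case $a=b$ had been treated in \cite{CK,FK,HG}. For an arbitrary rhombus there are triple sums \cite{Fi,Jo} and double contour integrals \cite{Pe}. Recently Sch\"onfelder \cite{Sc} proved Krattenthaler's conjecture \cite{Kr} on a single rhombus near the centre of a nearly regular hexagon.

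All these results count unweighted tilings. MacMahon's formula itself has an extension to elliptic weights, due to Borodin, Gorin and Rains \cite{BGR}; see also \cite{Be,Schl}. We show that Fischer's theorems have such an extension too.

Let $\vartheta_1,\dots,\vartheta_4$ be Jacobi's theta functions with nome $p$ \cite[Ch.~XXI]{WW}, and let $\eta$ be a further parameter. Put
\[
[u]=\frac{\vartheta_1(\eta u)}{\eta\,\vartheta_1'(0)},
\]
and let $A(u),B(u),C(u)$ be the functions $\vartheta_j(\eta u)/\vartheta_j(0)$, $j=2,3,4$, in any order. Given a point $O$, we use affine coordinates $X,Y,Z$ with origin $O$ and $X+Y+Z=0$. They are constant on lines parallel to the sides $c,b,a$ respectively, they change by $1$ between adjacent lattice lines, and $X$ increases to the right. The rhombus with centre $(X,Y,Z)$ receives the weight
\begin{equation}\label{weights}
A(X-Y),\qquad B(Z-X)\qquad\text{or}\qquad C(Y-Z),
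\end{equation}
according as its short diagonal is parallel to the side $a$, $b$ or $c$. The weight of a tiling is the product of the weights of its rhombi. These are the weights of \cite{BGR} with the three position parameters placed at the three half-periods, which makes them invariant under the half-turn about $O$.

The \emph{probability} of a set of tilings is its share of the total weight. It is meromorphic in $p$ and $\eta$, and it is a true probability for $0\le p<1$ and small real $\eta$. We write
\[
\an u=[u]\,C(u),\qquad \cu u=A(u)B(u),\qquad f(u)=\an u/\cu u .
\]
A double sign denotes a product, as in $\an{u\pm v}=\an{u+v}\an{u-v}$. We define two alternating products by
\[
g(0)=h(0)=1,\qquad g(m)g(m-1)=f(m/2),\qquad h(m)h(m-1)=[m].
\]
Let $s=(b+c)/2$, and let $\varepsilon=0$ for odd $a$ and $\varepsilon=1$ for even $a$. In the next two theorems $O$ is the centre of the hexagon, and $k$ runs from $\varepsilon/2$ to $(a-1)/2$ in steps of $1$. The assumption $a\le b$ is no restriction, because a reflection exchanges $a$ with $b$ and $A$ with $B$.

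\begin{theo}\label{th1}
Let $a\le b$ and $a\equiv b\not\equiv c\pmod2$. With the weights \eqref{weights}, the probability that a tiling contains the central rhombus is
\begin{equation}\label{main1}
\sum_k\frac{g(b-\varepsilon)\,g(c-1+\varepsilon)}{g(2k-\varepsilon)\,g(2k+b+c-\varepsilon)}\cdot
\frac{\cu{\frac b2}\cu{\frac c2}\cu{2k+s}}{\cu k\cu{k+s}\cu{k+\frac b2}\an{k+\frac c2}} .
\end{equation}
\end{theo}

\begin{theo}\label{th2}
Let $a\le b$ and $a\equiv b\equiv c\pmod2$, and put $b'=\frac{b-1}2+\varepsilon$, $c'=\frac{c-1}2+\varepsilon$. With the weights \eqref{weights}, the probability that a tiling contains the almost central rhombus is
\begin{multline}\label{main2}
\frac{C(1)}{2\an s}\sum_k\frac{h(b-\varepsilon)\,h(c-\varepsilon)\,\cu{2k+s}}{h(2k-\varepsilon)\,h(2k+b+c-1+\varepsilon)}\\
\times\frac{\an{c'}\an{k+s}\cu{b'}\cu k+\an{b'}\an k\cu{c'}\cu{k+s}}{\cu{k+\frac b2\pm\frac12}\an{k+\frac c2\pm\frac12}} .
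\end{multline}
For $k=0$ the second term of the last numerator is omitted, and $\an{c'}$ is cancelled against the denominator. (This matters only if $c=1$.)
\end{theo}

At $\eta=0$ all weights are $1$, $[u]=\an u=u$ and $\cu u=1$. We then have single sums for the probabilities computed by Fischer, although ours are arranged differently from hers. For example, $(a,b,c)=(2,2,1)$, $(2,2,2)$ and $(3,3,3)$ give $\frac13$, $\frac3{10}$ and $\frac{13}{35}$.

At $p=0$, one of $A,B,C$ is $\cos\eta u$ and the other two are $1$. This yields two $q$-analogues of each theorem, with $q=e^{i\eta}$. If $C$ is the cosine, a horizontal rhombus at height $y$ above $O$ has weight $(q^{2y}+q^{-2y})/2$, and $\an u=\sin(2\eta u)/(2\eta)$, $\cu u=1$. Otherwise the weight sits on another type of rhombus, and $\an u=\sin(\eta u)/\eta$, $\cu u=\cos\eta u$.

The next theorem allows several rhombi in arbitrary fixed positions, and it allows $O$ to differ from the centre. Put $[u]_m=[u][u+1]\cdots[u+m-1]$, and use the same notation for other functions. A function of $a,b,c$ is a \emph{product} if it is a quotient of a fixed number of factors $[u]_m$, with $u$ and $m$ affine in $a,b,c$, times the exponential of a polynomial of degree at most two. Since $A,B,C$ are translates of $[\,\cdot\,]$ up to exponential factors, they may occur as well. A function is a \emph{closed form} if it is a finite sum of products in each of finitely many cases, the cases being described by congruences and linear inequalities.

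\begin{theo}\label{th3}
Let $p$ and $\eta$ be generic, and let $O$ be a lattice vertex or the midpoint of a vertical unit edge. Fix $m$ rhombi and a point $O'$, and consider the hexagons with centre $O'$ in which these rhombi lie.

{\rm(i)} There are constants $c_{ij}$ and closed forms $T_{ij}$ such that the probability that a tiling contains all $m$ rhombi is
\[
\det_{1\le i,j\le m}\Big(c_{ij}-\sum_{k=0}^{c-1}T_{ij}(a+k,b+k,c-k)\Big).
\]

{\rm(ii)} Suppose that $O=O'$ is a vertex and that the hexagon contains a sufficiently large fixed neighbourhood of $O$. Then this probability is a polynomial of degree at most $m$, with closed form coefficients, in the three sums that Theorem~\ref{th2} gives for the three lattice directions.
\end{theo}

Fischer deduced an arcsine law from her formula \cite[Theorem 3]{Fi}. It is the case $\eta_0=0$ of the following consequence of Theorem~\ref{th1}. For $p=0$, bulk limits were computed in \cite{BGR}.

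\begin{theo}\label{th4}
Let $\alpha,\beta,\gamma>0$, $0\le p<1$ and $0\le\eta_0<\pi/(2\alpha+2\beta+2\gamma)$. Write $F$ for the function $f$ at $\eta=\eta_0$. If $a\sim\alpha M$, $b\sim\beta M$, $c\sim\gamma M$ and $\eta=\eta_0/M$ as $M\to\infty$, then the probability in Theorem~\ref{th1} tends to
\begin{equation}\label{limit}
\frac2\pi\arctan\sqrt{\frac{F(\alpha/2)\,F(\beta/2)}{F(\gamma/2)\,F((\alpha+\beta+\gamma)/2)}} .
\end{equation}
\end{theo}

Our method needs the weights to have a centre of symmetry. It gives no single sum for the general weights of \cite{BGR}, and none for the weight $q^{\text{volume}}$.

In Section~\ref{s2} we find the distribution of the tiling on a vertical line, following the approach of Johansson \cite{Jo}. It depends on six parameters. In Section~\ref{s3} we show that, for any such distribution, the probability of an \emph{endpoint} of the line is a single sum. The main observation is in Section~\ref{s4}: when the central line is folded at $O$, the distribution splits into two distributions of the same kind, with $\an u$ in place of $[u]$, and the centre becomes an endpoint. Splitting into even and odd parts is a familiar device. Compare \cite{CK}, and Rosengren's treatment \cite{Ro} of a hexagon with a triangular hole and trigonometric weights. Section~\ref{s5} contains the proofs of Theorems~\ref{th3} and~\ref{th4}.

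\section{From rhombus tilings to lattice paths and a distribution on a line}\label{s2}

Let $\Omega$ be the lattice of zeros of $[u]$. Throughout, we take $p\ne0$ and $\eta$ generic: no nonzero rational number lies in $\Omega$, and no hexagon has total weight zero. Theorems~\ref{th1} and~\ref{th2} then follow in general by continuity.

We use the following classical facts \cite[Chs.~XX, XXI]{WW}. Let $W_n$ be the space of even entire functions with the same quasi-periodicity as $[x]^{2n}$. The space $W_1$ has dimension two and contains all $[t\pm x]$, and $W_n$ consists of the forms of degree $n$ in a basis of $W_1$. In this basis $[t\pm x]$ is a $2\times2$ determinant, up to a constant. Hence Weierstrass' three-term identity, Vandermonde's determinant and Lagrange interpolation hold with $[t\pm x]$ in the role of a difference.

Choose zeros $\omega_A,\omega_B,\omega_C$ of $A,B,C$ with sum $0$. There is an additive function $\lambda$ on $\frac12\Omega$ such that $e^{-\lambda(\omega)u}[u+\omega]$ is a constant multiple of $[u]$, $A(u)$, $B(u)$ or $C(u)$, according to the class of $\omega$ modulo $\Omega$.

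From now on we add $\omega_C,\omega_B,\omega_A$ to the coordinates $X,Y,Z$, and we replace \eqref{weights} by $[X-Y]$, $[Z-X]$, $[Z-Y]$. This changes no probability. Indeed, all tilings have the same number of rhombi of each type, so the constant factors are irrelevant. Moreover, any two tilings are connected by flips of three rhombi, and a flip changes the three arguments $X-Y$, $Z-X$, $Y-Z$ by the same amount $\pm2$. The exponential factors therefore cancel by the additivity of $\lambda$.

We identify a vertical unit edge with its midpoint, and locate it on its vertical line by
\[
x=\frac{Z-Y}2=y+\tau,\qquad \tau=\frac{\omega_A-\omega_B}2,
\]
where $y$ is its height above $O$. Let the left, lower left and upper left sides of the hexagon lie on $X=X_-$, $Y=Y_+$, $Z=Z_+$, and the opposite sides on $X=X_+$, $Y=Y_-$, $Z=Z_-$. To the vertical lattice line with coordinate $X$ we attach the six parameters
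\begin{equation}\label{param}
t(S)=\begin{cases}\frac12-\frac X2-S,& S=X_-,Y_+,Z_+,\\[2pt] \frac12+\frac X2+S,&S=X_+,Y_-,Z_-.\end{cases}
\end{equation}
Their sum is $3-2c$. Inside the hexagon, the lowest edge of the line is $x=t(Y_+)$ or $x=t(Z_-)$, and the highest is $x=-t(Z_+)$ or $x=-t(Y_-)$.

We say that a function $w$ \emph{has parameters} $t_1,t_2,\dots$ if
\begin{equation}\label{rec}
\frac{w(x+1)}{w(x)}=\frac{[2x+2]}{[2x]}\prod_r\frac{[x+t_r]}{[x+1-t_r]} .
\end{equation}
Multiplication of $w$ by $[t_r\pm x]$ raises $t_r$ by $1$.

The non-horizontal rhombi of a tiling form $c$ non-intersecting paths. They lead from the edges $S_0,\dots,S_{c-1}$ of the left side, numbered upwards, to the edges $D_0,\dots,D_{c-1}$ of the right side. Give a path the product of the weights of its rhombi, divided by the product of $[2x]$ over its vertical edges, both ends included. Up to a constant factor, the weight of a tiling is the product of the weights of its paths. Let $v(E_0,E)$ be the total weight of the paths from $E_0$ to $E$. Let $\mathcal L$ be the span of the functions $v(S_i,\cdot)$, and $\mathcal R$ the span of the functions $v(\cdot,D_j)$.

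The next lemma is known in other notation \cite{Be,BGR,Schl}. We include its short proof.

\begin{lem}\label{line}
On a vertical lattice line we have $\mathcal L=L\,W_{c-1}$ and $\mathcal R=R\,W_{c-1}$. Here
\begin{equation}\label{Lrec}
\frac{L(x+1)}{L(x)}=-\prod_{S=X_-,Y_+,Z_+}\frac{[x+t(S)]}{[x+1-t(S)]}
\end{equation}
on the edges between $Y=Y_+$ and $Z=Z_+$, and $R$ is defined likewise by the other three sides. The function $w=[2x]LR$ has the parameters \eqref{param}. The probability that the paths cross the line at $x_1,\dots,x_c$ is proportional to
\begin{equation}\label{ens}
\prod_{i<j}[x_i\pm x_j]^2\prod_i w(x_i).
\end{equation}
\end{lem}

\begin{proof}
Let $E_0=(X_0,Y_0,Z_0)$ and $E=(X,Y,Z)=(X_0+i+j,Y_0-i,Z_0-j)$ with $i,j\ge0$. Put $\chi(u)=[u-X_0+\hf][u-Y_0][u-Z_0]$. Then
\begin{equation}\label{path}
v(E_0,E)=\frac1{[Z_0-Y_0]}\cdot\frac{\prod_{l=1}^{i+j}\chi(X_0-\frac12+l)}{\prod_{l=1}^i\chi(Y_0-l)\prod_{l=1}^j\chi(Z_0-l)} .
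\end{equation}
Indeed, with $X'=X-\hf$, the recursion on the last step of the path reduces to
\[
[Z-Y]\chi(X')=[Z-X']\chi(Y)+[X'-Y]\chi(Z),
\]
which is Weierstrass' identity.

Now take $E_0=S_i$, so that $Y_0=Y_+-\hf-i$ and $Z_0=Z_+-\hf-(c-1-i)$. Comparing supports and quotients of consecutive values, we see from \eqref{path} that $v(S_i,\cdot)$ is a constant multiple of
\[
L(x)\,[t(Y_+)\pm x]_i\,[t(Z_+)\pm x]_{c-1-i}\in L\,W_{c-1}.
\]
Changing the signs of all coordinates gives the corresponding statement for $\mathcal R$. By the Lindstr\"om--Gessel--Viennot theorem, the weight of the tilings with crossings $x_1,\dots,x_c$ is proportional to $\det(v(S_i,x_j))\det(v(x_j,D_i))\prod_j[2x_j]$. The total weight is nonzero, so both families of functions are linearly independent. Vandermonde's determinant now gives \eqref{ens}.
\end{proof}

\section{From the distribution on a line to a single sum}\label{s3}

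In this section $[u]$ may be any odd theta function, that is, a constant multiple of $e^{\mu u^2}$ times a Weierstrass sigma function, with no nonzero rational zero. The Frenkel--Turaev summation \cite{FT} states the following. If $w$ has parameters $t_1,\dots,t_6$ with sum $1$, and $t_1+t_5=-N$ for an integer $N\ge0$, then
\begin{equation}\label{FT}
V(t):=\sum_{i=0}^N\frac{w(t_1+i)}{w(t_1)}
=\frac{[1+2t_1]_N\prod_{2\le r<r'\le4}[1-t_r-t_{r'}]_N}{[t_5+t_6]_N\prod_{r=2}^4[1+t_1-t_r]_N}.
\end{equation}
The sum is symmetric in $t_2,\dots,t_6$. Since $[t_5+t_6]_N=(-1)^N[1+t_1-t_6]_N$, every denominator on the right already occurs on the left.

Consider a distribution \eqref{ens} of $n+1$ points. Let $K$ be the reproducing kernel of $W_n$ for the bilinear form $(F,G)=\sum_xw(x)F(x)G(x)$. By the Cauchy--Binet formula, the point $x$ is occupied with probability $w(x)K(x,x)$. We analyse $K$ by means of the functions
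\begin{equation}\label{Phi}
\Phi_n(x;t)=\sum_{k=0}^n(-1)^k\frac{[2x+2k-n]\,e_k(x)}{[1]_k[1]_{n-k}[2x+k-n]_{n+1}},
\qquad e_k(x)=\prod_{r=1}^6[t_r+x]_k[t_r-x]_{n-k}.
\end{equation}
They are a Rodrigues form of the biorthogonal functions of Spiridonov and Zhedanov \cite{SZ}. We prove the properties that we need.

\begin{lem}\label{rod}
Let $t_1+\dots+t_6=2-2n$. Then $\Phi_n(\cdot\,;t)\in W_n$, and
\begin{equation}\label{value}
\Phi_n(t_i;t)=\frac{(-1)^n}{[1]_n}\prod_{r\ne i}[t_i+t_r]_n .
\end{equation}
As a function of $z=x+k-\frac n2$, the summand in \eqref{Phi} has the eight parameters $t_1+\frac n2,\dots,t_6+\frac n2$, $x-\frac n2$, $-x-\frac n2$.
\end{lem}

\begin{proof}
The last statement is read off from the quotient of consecutive summands. At $x=t_i$ only the summand $k=n$ survives, which gives \eqref{value}.

Write a summand as a constant times $\prod_i[m_ix+u_i]^{\pm1}$. Then $\sum\pm m_i^2=2n$ and
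\[
\sum\pm m_iu_i=(2k-n)\Big(\sum_rt_r+2n-2\Big)=0,
\]
so it has the required quasi-periodicity. The substitution $k\to n-k$ shows that $\Phi_n$ is even.

It remains to exclude poles, which can occur only where $2x\in\mathbb Z+\Omega$. Let $\omega\in\frac12\Omega$. Add $\omega$ to $x,t_1,t_2,t_3$ and subtract it from $t_4,t_5,t_6$. This multiplies the first summand by an exponential. It does not change the quotients of consecutive summands, again because $\sum t_r+2n-2=0$. So it suffices to treat $2x\in\mathbb Z$. With $z_k=x+k-\frac n2$ we have
\[
\Phi_n(x;t)=(-1)^n\sum_k\frac{e_k(x)}{\prod_{l\ne k}[z_k\pm z_l]} .
\]
The $k$th term has a pole only if $z_k=-z_l$ for some $l\ne k$, and then the pole is simple. At such a point $e_k=e_l$, so the residues of the terms $k$ and $l$ cancel.
\end{proof}

\begin{lem}\label{step}
Let $w$ have parameters $t_1,\dots,t_6$ with sum $1-2n$, and let it be supported on $\{t_1,\dots,t_1+N\}$, where $N\ge n$. Suppose that $t_1+t_j=-N$ for $j=2$ or $j=5$, and that the parameters are otherwise generic. For $r=5,6$ let $\Phi^{(r)}$ be $\Phi_n$ with $t_r$ raised by $1$. Let $K'$ be the kernel of $W_{n-1}$ for the weight $w'=[t_5\pm x][t_6\pm x]\,w$, with $K'=0$ if $n=0$.

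{\rm(i)} $\Phi^{(r)}$ is orthogonal to $[t_r\pm x]W_{n-1}$, and $H:=(\Phi^{(5)},\Phi^{(6)})$ equals
\begin{equation}\label{H}
w(t_1)\,\Phi^{(5)}(t_6)\,\frac{[1+2t_1]_n\prod_{r=2}^5[t_1+t_r]_n}{[t_6-t_1-n]_n}\;
V\big(t_1+\tfrac n2,\dots,t_5+\tfrac n2,t_6-\tfrac n2\big).
\end{equation}

{\rm(ii)} We have
\begin{equation}\label{kernel}
K(x,x')=[t_5\pm x][t_6\pm x']K'(x,x')+\Phi^{(6)}(x)\Phi^{(5)}(x')/H .
\end{equation}

{\rm(iii)} Let $j=5$, $\nu=N-n$ and $\sigma=t_1+t_2+t_3+t_4$. Then $w(t_1)K(t_1,t_1)-w'(t_1)K'(t_1,t_1)$ equals
\begin{multline}\label{incr}
(-1)^\nu\frac{[\sigma+2n-1]\,[\sigma+n-\nu]_\nu\,[\sigma-2t_1-\nu-1]_n\,[\nu]_n}{[\sigma+n-1]\,[1]_n\,[1+2t_1]_N}\\
\times\prod_{r=2}^4\frac{[t_r+t_1]_n\,[t_r-t_1-\nu]_\nu}{[\sigma-t_1-t_r-\nu]_N}.
\end{multline}
\end{lem}

\begin{proof}
(i) Let $t'$ be $t$ with $t_r$ raised by $1$, and form $e_k$ with $t'$. By \eqref{rec}, the quantity
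\[
\hat w(z)=\frac{[2z]}{[2x]}\,[t_r\pm x]\,w(x)\,e_k(x),\qquad z=x+k-\tfrac n2,
\]
depends only on $z$. It has the parameters $t'_i+\frac n2$, and its support runs from $t_1+\frac n2$ to $-t'_j-\frac n2$. Put $x_l=z+\frac n2-l$ for $0\le l\le n$. For every function $G$, the definition \eqref{Phi} gives
\[
\sum_x[t_r\pm x]\,w(x)\,\Phi^{(r)}(x)\,G(x)=\sum_z\hat w(z)\sum_{k=0}^n\frac{G(x_k)}{\prod_{l\ne k}[x_k\pm x_l]} .
\]
By Lagrange interpolation, the inner sum vanishes for $G\in W_{n-1}$. For $r=6$ and $G=\Phi^{(5)}/[t_6\pm x]$ it equals
\[
\frac{\Phi^{(5)}(t_6)}{\prod_l[t_6\pm x_l]}=\frac{\Phi^{(5)}(t_6)}{[t_6-\frac n2\pm z]_{n+1}} .
\]
This denominator lowers the sixth parameter of $\hat w$ to $t_6-\frac n2$. The parameters then have sum $1$. Taking out the term $z=t_1+\frac n2$, for which we use $x=t_1$ and $k=n$, gives \eqref{H}.

(ii) By \eqref{value}, $\Phi^{(6)}(t_5)$ and $\Phi^{(5)}(t_6)$ are nonzero. Hence
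\[
W_n=[t_5\pm x]W_{n-1}\oplus\mathbb C\Phi^{(6)}=[t_6\pm x]W_{n-1}\oplus\mathbb C\Phi^{(5)} .
\]
By (i), the matrix of the form with respect to these two decompositions is block diagonal. Its blocks are the Gram matrix for $w'$ and $H\ne0$. It is therefore invertible by induction on $n$, and inverting it gives \eqref{kernel}.

(iii) Insert \eqref{FT}, \eqref{value} and \eqref{H} into $w(t_1)\Phi^{(5)}(t_1)\Phi^{(6)}(t_1)/H$. The result is
\[
\frac{[1+t_1\pm t_6]_n\,[1-N]_n\,[t_5+t_6]_\nu}{[1]_n\,[1+2t_1]_N\,[1+t_5+t_6]_n}
\prod_{r=2}^4\frac{[t_1+t_r]_n\,[1+t_1-t_r]_\nu}{[t_r+t_6-\nu]_N}.
\]
Now eliminate $t_5=-N-t_1$ and $t_6=1-\sigma+t_1+\nu-n$, and use $[u]_m=(-1)^m[1-u-m]_m$.
\end{proof}

\section{Evaluation in the centre}\label{s4}

The function $\an u$ is again an odd theta function, with zero lattice $\Omega+\mathbb Z\omega_C$. Furthermore, $\cu u$ equals $\an{u+\omega_A}$ up to an exponential factor. So Section~\ref{s3} applies with $\an{\,\cdot\,}$ in place of $[\,\cdot\,]$, and we then speak of \emph{folded} parameters. The corresponding space $W_n$ consists of the forms of degree $n$ in $\an y^2$ and $\cu y^2$.

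We record how to pass from one setting to the other. Put $\kappa=\lambda(2\tau)$ and $\tau'=\frac32\omega_C$. Modulo $\Omega$ we have $2\tau\equiv\omega_C$, $\tau+\tau'\equiv\omega_A$ and $\tau-\tau'\equiv\omega_B$.

\smallskip
(F1) Jacobi's addition formula reads $C(y+z)[y-z]=\an y\cu z-\cu y\an z$. Up to a constant, $[(y+\tau)\pm(z+\tau)]$ is $e^{\kappa(y+z)}$ times this expression. Hence, at $x=y+\tau$, the original space $W_d$ consists of $e^{\kappa dy}$ times the forms of degree $d$ in $\an y,\cu y$.

\smallskip
(F2) Suppose that the parameters in \eqref{rec} consist of pairs $\rho+\tau,\rho-\tau$ (first kind) and $\rho+\tau',\rho-\tau'$ (second kind). Up to constants, $[u+\tau\pm\tau]=e^{\kappa u}\an u$ and $[u+\tau\pm\tau']=e^{\kappa u}\cu u$. So at $x=y+\tau$ the right-hand side of \eqref{rec} is $e^{\kappa(2+\sum(2\rho-1))}$ times
\begin{equation}\label{realrec}
\frac{C(2y+2)}{C(2y)}\prod_{\text{first kind}}\frac{\an{y+\rho}}{\an{y+1-\rho}}\prod_{\text{second kind}}\frac{\cu{y+\rho}}{\cu{y+1-\rho}} .
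\end{equation}

\smallskip
(F3) The duplication formula is $[2y]=2\an y\cu y$, so $C(2y)=\an{2y}/(2\an y\cu y)$. Also, the folded parameters $t+\omega_A$ and $t'-\omega_A$ together contribute exactly
\[
\frac{\cu{y+t}\cu{y+t'}}{\cu{y+1-t}\cu{y+1-t'}}
\]
to \eqref{rec}, and the parameter $\frac12$ contributes $1$. This lets us rewrite \eqref{realrec} with folded parameters.

\smallskip
(F4) Care is needed if the support starts at $y=0$ and $0$ is a folded parameter. The quotient $\an{y+t_1}/\an{2y}$ equals $1$ at $y=t_1$, but it tends to $\frac12$ if $t_1=0$ and $y\to0$. Thus, in the limit $t_1\to0$, the formulas of Section~\ref{s3} count every point $y>0$ twice and the point $0$ once. This is exactly what results from folding an even function on $\mathbb Z$.

\medskip
{\bf Outline of the proof of Theorems~\ref{th1} and~\ref{th2}.}
We pass from the paths to the $a$ horizontal rhombi on the central line. Their weight is even, so their kernel is the sum of an even and an odd part. Lemma~\ref{step}(iii) applies to each part and lowers $a$ by $2$. The sums in the theorems arise by iteration.

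\medskip
{\bf Proof of Theorems~\ref{th1} and~\ref{th2} -- The details.}

\smallskip
{\bf Step 1: The horizontal rhombi on the central line.}
The edges of this line have heights $y=-m,\dots,m$, where $m=\frac{a+c-1}2$. The parameters \eqref{param} form two pairs of the first kind, with $\rho=\frac{1-b-c}2$ and $\rho=\frac{1-a-c}2$, and one pair of the second kind, with $\rho=\frac{1+a+b}2$. In \eqref{ens} the exponentials from (F1) and (F2) cancel. So the paths have the distribution
\[
\prod_{i<j}\big(\an{y_i}\cu{y_j}-\cu{y_i}\an{y_j}\big)^2\prod_iw(y_i),
\]
where now $w(y+1)/w(y)$ is \eqref{realrec}.

The other $a$ edges are the short diagonals of the horizontal rhombi. Express the Vandermonde product of a subset by that of its complement. We find that these edges have a distribution of the same form, with weight $w^*=1/(wD^2)$, where
\[
D(y)=\prod_{y'\ne y}C(y+y')[y-y']=\pm\frac{\an1_{m+y}\an1_{m-y}}{C(2y)} .
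\]
The last equality uses that the set of heights is symmetric. It follows that $w^*(y+1)/w^*(y)$ is \eqref{realrec} with $\rho=s+\frac12$ and $\rho=\frac{1-a-c}2$ of the first kind, and $\rho=\frac{1-a-b}2$ of the second kind. In particular, $w^*$ is even.

\smallskip
{\bf Step 2: Folding.}
We need $w^*(y)K^*(y,y)$ at $y=0$ or $y=\frac12$, where $K^*$ is the kernel of the forms of degree $a-1$ in $\an y,\cu y$. This space is the orthogonal sum of its even and odd parts, which are
\[
\an y^{\delta_1}\cu y^{\delta_2}\,W_n,\qquad \delta_1,\delta_2\in\{0,1\},\quad \delta_1+\delta_2+2n=a-1 .
\]
Here $W_n$ is the folded space. By (F3), the weight $w^*\an y^{2\delta_1}\cu y^{2\delta_2}$ has the folded parameters $\delta_1$, $\frac12$ and
\[
t_3=\delta_2+\omega_A,\quad t_4=s+\hf,\quad t_5=\tfrac{1-a-c}2,\quad t_6=\tfrac{1-a-b}2-\omega_A .
\]
Their sum is $1-2n$, as Lemma~\ref{step} requires.

At $y=0$ the odd part vanishes. By (F4), the probability in Theorem~\ref{th1} is therefore the probability of the endpoint $t_1$ for $\delta_1=0$ and $(t_1,t_2)=(0,\frac12)$. For half-integer heights, folding doubles all weights. So the probability in Theorem~\ref{th2} is half the sum of the two endpoint probabilities with $(t_1,t_2)=(\frac12,\delta_1)$, $\delta_1=0,1$.

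These parameters are not generic. However, both Gram determinants are nonzero, because the total weight is nonzero, and no denominator in \eqref{spec} below vanishes. Thus Lemma~\ref{step}(iii), iterated down to $n=0$, applies by continuity.

\smallskip
{\bf Step 3: The summands.}
Raising $t_5$ and $t_6$ by $1$ replaces $a$ by $a-2$. Hence each endpoint probability is the sum of the values of \eqref{incr} with $a$ replaced by $2k+1=a,a-2,\dots$, as long as $n\ge0$. The arguments in \eqref{incr} that contain $\omega_A$ are equal in number and in sum in the numerator and the denominator. We may therefore replace $\an{u+\omega_A}$ by $\cu u$. With $\sigma_0=s+t_1+t_2+\delta_2+\frac12$ and $N=n+\nu$, we obtain
\begin{multline}\label{spec}
\frac{\cu{2k+s}\,\cu{\sigma_0+n-\nu}_\nu\,\cu{\sigma_0-2t_1-\nu-1}_n\,\cu{t_1+\delta_2}_n\,\cu{1+t_1-\delta_2}_\nu}
{\cu{\sigma_0+n-1}\,\cu{s+\delta_2-\nu+\frac12}_N\,\cu{t_2+\delta_2-\nu}_N}\\
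\times\frac{\an\nu_n\,\an{t_1+t_2}_n\,\an{1+t_1-t_2}_\nu\,\an{s+t_1+\frac12}_n\,\an{s-t_1-\nu+\frac12}_\nu}
{\an1_n\,\an{1+2t_1}_N\,\an{s+t_2-\nu+\frac12}_N}.
\end{multline}
The cases that occur are the following.
\[
\begin{array}{c|c|c|c|c}
\text{Theorem}&\varepsilon&(t_1,t_2,\delta_2)&n&\nu\\\hline
1&0&(0,1/2,0)&k&c/2\\
1&1&(0,1/2,1)&k-1/2&(c+1)/2\\
2&0&(1/2,0,0)&k&(c-1)/2\\
2&0&(1/2,1,1)&k-1&(c+1)/2\\
2&1&(1/2,0,1)&k-1/2&c/2\\
2&1&(1/2,1,0)&k-1/2&c/2
\end{array}
\]
In each case we join adjacent runs of factors and use that $\cu u$ is even with $\cu0=1$.

In the first two cases $N=k+\frac c2$, and \eqref{spec} becomes
\[
\frac{f(\frac12)_n}{f(1)_n}\cdot\frac{f(\frac12)_{\lfloor c/2\rfloor}}{f(1)_{\lfloor c/2\rfloor}}\cdot
\frac{f(\lceil\frac b2\rceil)_N}{f(\lceil\frac b2\rceil+\frac12)_N}\cdot
\frac{\cu{\frac b2}\an{\frac c2}\cu{2k+s}}{\cu k\cu{k+s}\cu{k+\frac b2}\an{k+\frac c2}} .
\]
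We have $f(\frac12)_l/f(1)_l=1/g(2l)$ and $f(l)_N/f(l+\frac12)_N=g(2l-1)/g(2l+2N-1)$. So this is the summand of \eqref{main1}.

In the other four cases $N=k+\frac{c-1}2$. Put $d(u)=\an u\cu u=[2u]/2$. Then \eqref{spec} becomes
\[
\frac{d(\frac12)_{\lfloor k\rfloor}}{d(1)_{\lfloor k\rfloor}}\cdot
\frac{d(\frac32)_{\lceil c/2\rceil-1}}{d(1)_{\lceil c/2\rceil-1}}\cdot
\frac{d(\lceil\frac b2\rceil)_{N+\varepsilon}}{d(\lceil\frac b2\rceil+\frac12)_{N+\varepsilon}}\cdot
\frac{\an1\cu{2k+s}}{\an s\cu{k+\frac b2\pm\frac12}\an{k+\frac c2\pm\frac12}},
\]
multiplied by $\an{c'}\an{k+s}\cu{b'}\cu k$ if $t_2=0$, and by $\an{b'}\an k\cu{c'}\cu{k+s}$ if $t_2=1$. The case $t_2=1$ is absent for $k=0$. The first three quotients are
\[
\frac1{h(2k-\varepsilon)},\qquad\frac{h(c-\varepsilon)}{[1]},\qquad\frac{h(b-\varepsilon)}{h(2k+b+c-1+\varepsilon)} .
\]
Since $\an1=[1]C(1)$, half the sum of all these terms is \eqref{main2}. \qed

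\section{The proofs of Theorem~\ref{th3} and Theorem~\ref{th4}}\label{s5}

Assume the setting of Theorem~\ref{th3}, so that all heights lie in $\frac12\mathbb Z$. On a vertical line, put $n=c-1$, $t_5=t(X_-)$ and $t_6=t(X_+)$. Number the other parameters \eqref{param} so that $t_1$ and $-t_2$ are the lowest and highest edges. No denominator in \eqref{H} vanishes, and by \eqref{value} neither do $\Phi^{(5)}(t_6)$ and $\Phi^{(6)}(t_5)$. Hence Lemma~\ref{step}(i) holds by continuity. As the form is nondegenerate, $H\ne0$, and \eqref{kernel} holds as well. We normalise $L$ and $R$ to be $1$ at their lowest edges. Then $L$, $R$ and $H$ are products in each of finitely many cases.

\begin{lem}\label{closed}
The values of $\Phi^{(5)}$ and $\Phi^{(6)}$ at a fixed vertical edge of the hexagon are closed forms.
\end{lem}

\begin{proof}
Let $y$ be the height of the edge, and denote the $k$th summand of \eqref{Phi} by $T(z)$, where $z=y+k-\frac n2$. By Lemma~\ref{rod}, $T$ has eight parameters with sum $2$ as a function of $z+\tau$. Pair the parameters of opposite sides of the hexagon, and pair the last two. Three of the pairs have the shape $\rho_i'+\tau,\rho_i''-\tau$, and the fourth has the shape $\rho_4'+\tau',\rho_4''-\tau'$. The differences $\rho_i'-\rho_i''$ are integers. They do not depend on $a,b,c$, because the edge and $O'$ are fixed. Put
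\[
\rho_i=\min(\rho_i',\rho_i''),\qquad d=\sum_i|\rho_i'-\rho_i''|,\qquad\text{so that}\qquad 2\sum_i\rho_i=2-d .
\]

We may assume that $T$ is not identically zero. Let $U(z)$ be defined for $|z|\le\min(-\rho_1,-\rho_2,-\rho_3)$ by the consecutive quotients \eqref{realrec} for $\rho_1,\dots,\rho_4$, with last value $1$. Restoring the original parameters takes $d$ factors $[t\pm(z+\tau)]$. Within the range of $U$, their product vanishes precisely where $T$ does. By (F1) and (F2), whose exponentials cancel, we get
\[
T(z)=U(z)\,Q(\an z,\cu z),
\]
where $Q$ is a form of degree $d$ whose coefficients are closed forms.

Let $\delta_1,\delta_2\in\{0,1\}$ satisfy $\delta_1\equiv2z$ and $\delta_2\equiv d-\delta_1\pmod2$. There are three pairs of the first kind, so \eqref{realrec} gives $U(-z)=(-1)^{\delta_1}U(z)$. Thus only the part of $Q$ which is $\an z^{\delta_1}\cu z^{\delta_2}$ times a form in $\an z^2,\cu z^2$ contributes to $\sum_zT(z)$.

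By Weierstrass' identity, for rational $u,u'$ both $\an z^2$ and $\cu z^2$ are linear combinations of $\an{u\pm z}$ and $\cu{u'\pm z}$. The coefficients are products with the nonzero denominator $\cu{u\pm u'}$. By repeated use of this, $\sum_zT(z)$ is a linear combination, with closed form coefficients, of the sums
\[
\sum_zU(z)\,\an z^{\delta_1}\cu z^{\delta_2}\,\an{\rho_1\pm z}_i\,\cu{\rho_4\pm z}_j,\qquad \delta_1+\delta_2+2i+2j=d .
\]
Each summand is even in $z$. By (F3) it has the folded parameters
\[
\tfrac{\delta_1}2,\quad\tfrac{\delta_2}2+\omega_A,\quad\rho_1+i,\quad\rho_2,\quad\rho_3,\quad\rho_4+j-\omega_A .
\]
Their sum is $1$, and the least nonnegative value of $z$ is $\delta_1/2$. By \eqref{FT} and (F4), each of these sums is zero or a product. The cases depend only on parities and on the order of $\rho_1+i$, $\rho_2$, $\rho_3$ and $0$.
\end{proof}

\medskip
{\bf Proof of Theorem~\ref{th3}.}

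\smallskip
{\bf Step 1: The determinant.}
Let $\mathcal K$ be the matrix whose rows and columns are the left-pointing and right-pointing unit triangles of the hexagon. If two triangles form a rhombus, the entry is $[Y-X]$, $[X-Z]$ or $[Z-Y]$ according to its type, and otherwise it is $0$. These entries differ from our weights only by signs that depend on the type. By Kenyon's formula \cite{Ke}, the rhombi $\ell_i\cup r_i$, $1\le i\le m$, all occur with probability $\det\big(\mathcal K(\ell_i,r_i)\,\mathcal K^{-1}(r_i,\ell_j)\big)$.

Label each triangle by its vertical edge, and let $\Gamma$ be the matrix $(v(S_i,D_j))$. Then
\begin{equation}\label{inverse}
\mathcal K^{-1}(E,E')=v(E',E)-\Pi(E,E'),\qquad
\Pi(E,E')=\sum_{i,j}v(S_i,E)\,(\Gamma^{-1})_{ji}\,v(E',D_j).
\end{equation}
Indeed, as a function of $E$, the difference $v(E',E)-\Pi(E,E')$ satisfies the path recursion with a unit source at $E'$, and it vanishes at all $D_j$. The term $v(E',E)$ does not depend on the hexagon.

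\smallskip
{\bf Step 2: The entries are single sums.}
The pairing $(\varphi,\psi)=\sum_x[2x]\varphi(x)\psi(x)$ of $\mathcal L$ with $\mathcal R$ has the matrix $\Gamma$ on every vertical line, and $\Pi$ is its kernel. Move both vertical sides outwards by one unit. This gives the concentric hexagon $(a+1,b+1,c-1)$, with spaces $\mathcal L'\subset\mathcal L$, $\mathcal R'\subset\mathcal R$ and kernel $\Pi'$, all zero if $c=1$. Hence
\[
\Pi(E,E')-\Pi'(E,E')=\varphi(E)\psi(E')/(\varphi,\psi),
\]
where $\varphi\in\mathcal L$ and $\psi\in\mathcal R$ are nonzero and orthogonal to $\mathcal R'$ and $\mathcal L'$ respectively.

The move raises $t_5$ and $t_6$ by $1$. By Lemmas~\ref{line} and~\ref{step}, on the line $X$ we have $\varphi=\alpha_XL\Phi^{(6)}$ for some constant $\alpha_X$, and $\psi$ is a multiple of $R\Phi^{(5)}$. If $E$ and $E'$ lie on the lines $X$ and $X'$, then
\begin{equation}\label{diff}
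\Pi(E,E')-\Pi'(E,E')=\frac{\alpha_X}{\alpha_{X'}}\cdot\frac{(L\Phi^{(6)})(E)\;(R\Phi^{(5)})(E')}{H_{X'}} .
\end{equation}

To find $\alpha_X$, consider the edge $x=t(Y_+)$, which lies just above the lower left side or its prolongation. Among the $S_i$, it can be reached only from $S_0$. So $\varphi$ equals $v(S_0,\cdot)$ there, times a factor that is independent of $X$. At this edge $v(S_0,\cdot)$ and $\Phi^{(6)}$ are nonzero products, by \eqref{path} and \eqref{value}. Therefore $\alpha_X/\alpha_{X'}$ is a product, and \eqref{diff} is a closed form by Lemma~\ref{closed}. Repeating the move $c$ times proves (i).

\smallskip
{\bf Step 3: Reduction to three sums.}
We write $\equiv$ for equality up to a closed form.Multiply \eqref{kernel} by $[t_6\pm x][t_5\pm x']$, and subtract the same equation with $x$ and $x'$ exchanged. Both kernels are symmetric, so $K'$ drops out. By Weierstrass' identity, the coefficient of $K(x,x')$ is $[t_5\pm t_6][x\pm x']$ up to sign, which is nonzero for distinct edges. On a single line we have $\Pi(x,x')=L(x)K(x,x')R(x')$. Lemma~\ref{closed} thus gives $\mathcal K^{-1}(E,E')\equiv0$ for distinct fixed edges on the same line. For $E=E'$ the entry is $P(E)/[2x]$, where $P(E)$ is the probability of the horizontal rhombus at $E$.

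Now let $E$ lie on the line of $E'$ or to its right. Use the path recursion to move the first argument back to the line of $E'$, or to move the second argument forward to the line of $E$. This yields
\[
\mathcal K^{-1}(E,E')\equiv v(E',E)\,P(E')\equiv v(E',E)\,P(E).
\]
Taking $E$ one step from $E'$, we see that all fixed horizontal rhombi have the same probability up to closed forms. So these entries are constant multiples of \eqref{main2}, up to closed forms.

Finally, assign to a triangle the middle coordinates of the three lattice strips that contain it. Their sum is $\frac12$ for a right-pointing triangle and $-\frac12$ for a left-pointing one. So for any entry of $\mathcal K^{-1}$, one of the three coordinates is larger by at least $1$ at the right-pointing triangle. After a rotation about the vertex $O$ by a multiple of $120^\circ$, this coordinate is $X$, which is the case just treated. The rotation permutes $a,b,c$ and $A,B,C$ cyclically. Part (ii) now follows from Kenyon's formula. \qed

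\medskip
{\bf Proof of Theorem~\ref{th4}.}
The limit \eqref{limit} is symmetric in $\alpha$ and $\beta$, so we may assume $a\le b$. We have $f(u)=MF(u/M)$, and $\log(F(u)/u)$ is smooth on $[0,\alpha+\beta+\gamma]$ and vanishes at $0$. Pairing consecutive factors of $g(m)$ and applying Wallis' formula, we find
\[
g(m)=\pi^{(-1)^m/2}\sqrt{f(m/2)}\;e^{O(1/m+1/M)}
\]
uniformly for the values $m\ge1$ that occur. Hence the $k$th term of \eqref{main1} is $O\big((M(k+1))^{-1/2}\big)$, and the sum is asymptotically a Riemann sum.

From here on all brackets are taken at $\eta=\eta_0$, and we put $v=\beta/2$, $z=\gamma/2$, $s=v+z$. By dominated convergence, the limit is
\begin{equation}\label{integral}
\frac1\pi\int_0^{\alpha/2}\sqrt{\frac{F(v)F(z)}{F(u)F(u+s)}}\;
\frac{\cu v\cu z\cu{2u+s}}{\cu u\cu{u+s}\cu{u+v}\an{u+z}}\,du .
\end{equation}
We use the two identities
\begin{align*}
F(z)F(u+s)+F(v)F(u)&=\frac{\an s\an{u+z}\cu{u+v}}{\cu v\cu z\cu u\cu{u+s}},\\
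F'(u)F(u+s)-F(u)F'(u+s)&=\frac{\an s\cu{2u+s}}{\cu u^2\cu{u+s}^2}.
\end{align*}
The first is Weierstrass' identity for $\an{\,\cdot\,}$. The second is its derivative with respect to $z$ at $z=-u$, with $s$ held fixed. Together they show that the integrand in \eqref{integral} is the derivative of
\[
2\arctan\sqrt{\frac{F(u)F(v)}{F(z)F(u+s)}} .
\]
This function vanishes at $u=0$, and \eqref{limit} follows. \qed

\end{document}
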